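\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\e}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\title[Global density of the SYK model]{Global density of the SYK model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Tian and Wei on the almost sure limit of the eigenvalue distribution of the SYK model. Permutation symmetry alone forces the commutation signs in the moment expansion to be almost independent, uniformly in the order of the interaction. The Gaussian, $q$-Hermite and semicircle limits then follow from the mean of a single sign.
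\end{abstract}
\maketitle

\section{Introduction}
The model of Sachdev, Ye \cite{SY} and Kitaev \cite{K} couples $n$ Majorana fermions at random, $q_n$ at a time. Its density of states was computed in the physics literature \cite{black,GV}. Feng, Tian and Wei \cite{FTW}, building on the work of Erd\H{o}s and Schr\"oder \cite{ES} on quantum spin glasses, proved that this density converges almost surely, with a phase transition when $q_n$ is of order $\sqrt n$.

The difficult step is to average a product of dependent signs, one for each crossing of a pair partition. In this paper we show that the average equals the product of the individual averages up to $O(n^{-1/2})$, for all $q_n\le n/2$ at once. The reason is brief. The centered and normalized matrix of signs has Hilbert--Schmidt norm at most $1$, and the eigenspace of each nonzero eigenvalue contains a regular simplex of dimension $n-q_n$. So all its eigenvalues are small.

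\subsection{SYK model}
Let $n$ be even and $L_n=2^{n/2}$. Let $\psi_1,\dots,\psi_n$ be Hermitian $L_n\times L_n$ matrices with
\begin{equation}\label{anticom}
\psi_j\psi_l+\psi_l\psi_j=2\delta_{jl}I .
\end{equation}
For $1\le q_n\le n/2$, the SYK Hamiltonian is
\begin{equation}\label{syk}
H=i^{\lfloor q_n/2\rfloor}\binom{n}{q_n}^{-1/2}\sum_{1\le j_1<\dots<j_{q_n}\le n}J_{j_1\cdots j_{q_n}}\psi_{j_1}\cdots\psi_{j_{q_n}} .
\end{equation}
We always assume that, for each $n$, the couplings $J$ are independent real random variables with mean $0$ and variance $1$, and that, for each $k$, their moments $\e|J|^k$ are bounded uniformly in $n$ and in the indices. They need not be identically distributed, and the dependence between different values of $n$ is arbitrary.

\subsection{Global density}
Let $\lambda_1,\dots,\lambda_{L_n}$ be the eigenvalues of $H$, and put $\rho_n=L_n^{-1}\sum_j\delta_{\lambda_j}$. For $-1<y<1$, let $\nu_y$ be the measure on $|x|<2/\sqrt{1-y}$ with density
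\begin{equation}\label{density}
f(x|y)=\frac{\sqrt{1-y}}{\pi\sqrt{1-(1-y)x^2/4}}
\prod_{k=0}^\infty\left[\frac{1-y^{2k+2}}{1-y^{2k+1}}\left(1-\frac{x^2(1-y)y^k}{(1+y^k)^2}\right)\right].
\end{equation}
Here $0^0=1$, so $\nu_0$ is the semicircle law on $[-2,2]$. Let $\nu_1$ be the standard Gaussian law and $\nu_{-1}=\frac12(\delta_1+\delta_{-1})$. The result we reprove is \cite[Theorem 1]{FTW}.

\begin{thm}[Feng--Tian--Wei]\label{main1}
Suppose that $q_n$ is even, $2\le q_n\le n/2$ and $q_n^2/n\to a\in[0,\infty]$. Then, almost surely, $\rho_n$ converges weakly to $\nu_y$ with $y=e^{-2a}$. That is, the limit is
\begin{enumerate}
\item the standard Gaussian law if $a=0$;
\item the law with density $f(x|e^{-2a})$ if $0<a<\infty$;
\item the semicircle law if $a=\infty$.
\end{enumerate}
\end{thm}

The same argument gives the odd case, \cite[Theorem 2]{FTW}.

\begin{thm}[Feng--Tian--Wei]\label{main2}
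Suppose that $q_n$ is odd, $1\le q_n\le n/2$ and $q_n^2/n\to a\in[0,\infty]$. Then, almost surely, $\rho_n$ converges weakly to $\nu_y$ with $y=-e^{-2a}$.
\end{thm}

Both theorems come from one estimate, in which the regime plays no role. For independent uniform $q_n$-subsets $R,S$ of $\{1,\dots,n\}$, define
\begin{equation}\label{yn}
y_n=\e(-1)^{q_n+|R\cap S|}.
\end{equation}

\begin{thm}\label{uniform}
For all $k\ge1$, all even $n$ and all $1\le q_n\le n/2$,
\[
\left|\e\int x^k\,d\rho_n-\int x^k\,d\nu_{y_n}\right|\le\frac{c_k}{\sqrt n},
\]
where $c_k$ depends only on $k$ and the moment bounds of the couplings.
\end{thm}

The approximation by $\nu_{y_n}$ was proposed by Garc\'ia-Garc\'ia and Verbaarschot \cite{GV}, who treated the signs as independent. That independent commutation signs lead to the laws $\nu_y$ goes back to Speicher \cite{Sp}.

\begin{rem}
In \cite{FTW} the product of signs is averaged in three ways. For $a=0$, disjoint families of sets are counted. For $0<a<\infty$, a joint Poisson limit theorem is quoted from \cite{ES}. The case $a=\infty$ (Lemma 5 there) is the longest: it combines conditioning, estimates of alternating binomial sums in several ranges, and concentration bounds for random sets. The multivariate extension of Pluma and Speicher \cite{PS} adapts these calculations, and that of Liu and Shen \cite{LS} assumes $q_n=o(n)$. Here all three arguments are replaced by Lemma \ref{indep}, together with the elementary Lemma \ref{mean} on one hypergeometric variable. The reduction to pair partitions is the usual one. The variance bound uses the idea of \cite[Lemma 6]{FTW}, without the exact enumeration. Both steps are proved below.
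\end{rem}

\begin{rem}
The matrix of signs has been used to study the spectral edge by Basu, Kothari and Midha \cite{BKM} and by He \cite{He}, who diagonalize it in the Johnson scheme; see also \cite{B1}. Closest to our route is the work of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite[\S6]{B2}. They obtain the laws $\nu_y$ for Kikuchi matrices from the quasirandomness of Kneser graphs, which they deduce from the known spectrum of those graphs. A related central limit theorem for graphons is in \cite{CSY}. Our proof needs no formula for any eigenvalue.

The tools behind Lemma \ref{indep} are classical. Small eigenvalues give subgraph counts as in Chung, Graham and Wilson \cite{CGW}. Bounding an eigenvalue through its multiplicity is the device of Sarnak and Xue \cite{SX} and Gowers \cite{Gow}, and Szegedy \cite{Sz} applied it to invariant kernels, for instance on spheres. Projecting a clique to a simplex in an eigenspace comes from the theory of distance-regular graphs; see \cite{God}. Our contribution is to notice that these tools remove the difficult step from the proof of Theorem \ref{main1}.
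\end{rem}

\subsection{Further discussion}
The proof of Lemma \ref{indep} uses only that the sign is a real function of $|R\cap S|$ bounded by $1$ in absolute value. Thus the scale $q_n\asymp\sqrt n$ enters only through the number $y_n$. Also, the sign does not change when $R$ and $S$ are replaced by their complements. Hence the proof covers $n/2\le q_n\le n-1$ as well, with $(n-q_n)^2/n$ in place of $q_n^2/n$, an extension noted in \cite{FTW}.

\section{Expected density}\label{expected}
This section proves Theorem \ref{uniform} and finds the limit of $y_n$. The parity of $q_n$ is arbitrary.

\subsection{Notation and the limit laws}\label{notation}
Write $q=q_n$. Let $I_n$ be the family of $q$-subsets of $\{1,\dots,n\}$, let $N=|I_n|=\binom nq\ge n$, and let $\tr=L_n^{-1}\Tr$. For $R=\{j_1<\dots<j_q\}$, put $\Psi_R=i^{\lfloor q/2\rfloor}\psi_{j_1}\cdots\psi_{j_q}$ and $J_R=J_{j_1\cdots j_q}$. For $\bR=(R_1,\dots,R_k)\in I_n^k$, put $\Psi_\bR=\Psi_{R_1}\cdots\Psi_{R_k}$ and $J_\bR=J_{R_1}\cdots J_{R_k}$. Then
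\begin{equation}\label{expand}
\int x^k\,d\rho_n=\tr H^k=N^{-k/2}\sum_{\bR\in I_n^k}J_\bR\tr\Psi_\bR .
\end{equation}
The constants $c_k$, and those in $O_k(\cdot)$, depend only on $k$ and the moment bounds. The \emph{pattern} of a tuple is the partition of its positions according to equal entries. By fixing the pattern first, we see that at most $c_kN^d$ tuples in $I_n^k$ have $d$ or fewer distinct entries.

Let $\mathcal P_k$ be the set of partitions of $\{1,\dots,k\}$ into pairs; it is empty for odd $k$. Two pairs \emph{cross} if exactly one point of the second lies between the points of the first. Let $\kappa(\pi)$ be the number of crossings of $\pi\in\mathcal P_k$. We use the classical fact that, for $-1\le y\le1$, the measure $\nu_y$ is a probability measure with
\begin{equation}\label{moments}
\int x^k\,d\nu_y=m_k(y):=\sum_{\pi\in\mathcal P_k}y^{\kappa(\pi)} .
\end{equation}
For $|y|<1$ this is the moment formula for the $q$-Hermite weight \cite{ISV} (see also \cite{BKS}), which we quote, as \cite{FTW} does, to identify the limit. For $y=1$ it is the formula for the Gaussian moments. For $y=-1$ and $k$ even, the number of pairs crossing $\{1,j\}$ has the parity of $j$. Hence $m_k(-1)=\sum_{j=2}^k(-1)^jm_{k-2}(-1)=m_{k-2}(-1)=\dots=1$, as required.

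\subsection{Basic properties of the fermions}
By \eqref{anticom}, each $\Psi_R$ is Hermitian, and for all $R,S\in I_n$,
\begin{equation}\label{comm}
\Psi_R^2=I,\qquad \Psi_R\Psi_S=\eps(R,S)\Psi_S\Psi_R,\qquad \eps(R,S):=(-1)^{q+|R\cap S|}.
\end{equation}
In particular $\Psi_\bR$ is unitary, so $|\tr\Psi_\bR|\le1$. Moreover,
\begin{equation}\label{zero}
\tr\Psi_\bR=0\quad\text{unless}\quad R_1\triangle\cdots\triangle R_k=\emptyset .
\end{equation}
Indeed, $\Psi_\bR$ is a multiple of $\prod_{j\in A}\psi_j$, where $A$ is this symmetric difference. If $A\ne\emptyset$, then conjugation by a suitable $\psi_j$ changes the sign of the product. Take $j\in A$ if $|A|$ is even, and $j\notin A$ if $|A|$ is odd, which is possible because $n$ is even.

\subsection{Expectation}
We need two lemmas, proved in \S\ref{lemmas}. The first says that the signs are almost independent, and the second evaluates their common mean.

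\begin{lem}\label{indep}
Let $G$ be a finite simple graph with $\kappa$ edges. Attach independent uniform sets $R_v\in I_n$ to its vertices, and put $t(G)=\e\prod_{uv\in E(G)}\eps(R_u,R_v)$. Then
\[
|t(G)-y_n^{\kappa}|\le\frac{\kappa}{\sqrt{n-q}} .
\]
\end{lem}

\begin{lem}\label{mean}
If $1\le q_n\le n/2$ and $q_n^2/n\to a\in[0,\infty]$, then $(-1)^{q_n}y_n\to e^{-2a}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{uniform}]
Say that $\bR$ \emph{respects} $\pi\in\mathcal P_k$ if it is constant on each pair of $\pi$. Let $w(\bR)$ be the number of such $\pi$. If some entry of $\bR$ occurs exactly once, then $\e J_\bR=0=w(\bR)$. If every entry occurs exactly twice, then $\e J_\bR=1=w(\bR)$. Every other tuple has at most $(k-1)/2$ distinct entries, and always $|\e J_\bR-w(\bR)|\le c_k$. Replacing $\e J_\bR$ by $w(\bR)$ in the expectation of \eqref{expand} therefore gives
\begin{equation}\label{wick}
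\e\tr H^k=\sum_{\pi\in\mathcal P_k}N^{-k/2}\sum_{\bR\text{ respects }\pi}\tr\Psi_\bR+O_k(N^{-1/2}).
\end{equation}

A tuple that respects $\pi$ is a free choice of a set $R_u\in I_n$ for each of the $k/2$ pairs $u\in\pi$. Use \eqref{comm} to move the first factor of $\Psi_\bR$ to the right until it meets its partner, and cancel the two. It passes one factor from each pair that crosses its own pair, and zero or two factors from any other pair. By induction,
\[
\tr\Psi_\bR=\prod_{uv\in E(G_\pi)}\eps(R_u,R_v),
\]
where the graph $G_\pi$ has the pairs of $\pi$ as vertices and the crossings as edges. So the term of $\pi$ in \eqref{wick} is $t(G_\pi)$. Since $N\ge n$ and $n-q\ge n/2$, Lemma \ref{indep} gives $\e\tr H^k=m_k(y_n)+O_k(n^{-1/2})$. Now apply \eqref{moments}.
\end{proof}

Since $m_k$ is a polynomial, Theorem \ref{uniform} and Lemma \ref{mean} show that
\begin{equation}\label{limit}
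\e\tr H^k\to\int x^k\,d\nu_y\qquad\text{for every }k,
\end{equation}
under the hypotheses of Theorem \ref{main1} or Theorem \ref{main2}, with $y$ as stated there.

\subsection{Proof of the lemmas}\label{lemmas}
\subsubsection{Proof of Lemma \ref{indep}}
Consider the real symmetric matrix
\[
D=\frac1N\big(\eps(R,S)-y_n\big)_{R,S\in I_n}.
\]
Since $y_n$ is the mean of $\eps$, the entries of $D$ sum to zero and $\Tr D^2=1-y_n^2\le1$. The permutations of $\{1,\dots,n\}$ act orthogonally on $\mathbb R^{I_n}$ and commute with $D$. They are transitive on $I_n$, so all row sums of $D$ agree. Hence $D\mathbf 1=0$, where $\mathbf 1$ is the all-ones vector. We claim that
\begin{equation}\label{norm}
\|D\|\le(n-q)^{-1/2}.
\end{equation}

Let $\mu\neq0$ be an eigenvalue of $D$, with eigenspace $V$. Let $x_R$ be the orthogonal projection onto $V$ of the coordinate vector indexed by $R$. The vectors $x_R$ span $V$, and they sum to zero because $\mathbf 1\perp V$. So they are not all equal.

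Call $R$ and $S$ \emph{adjacent} if $|R\cap S|=q-1$. The permutations preserve $V$ and are transitive on adjacent pairs, so $\|x_R-x_S\|$ takes the same value $d$ on all such pairs. Any two sets in $I_n$ are joined by a chain of adjacent sets, so $d>0$. Now the $n-q+1$ sets
\[
\{1,\dots,q-1\}\cup\{j\},\qquad q\le j\le n,
\]
are pairwise adjacent. Their vectors $x_R$ are therefore the vertices of a regular simplex in $V$. The $n-q$ edges from one vertex have the positive definite Gram matrix $\frac{d^2}2(1+\delta_{jl})_{j,l}$, so $\dim V\ge n-q$. Thus $(n-q)\mu^2\le\Tr D^2\le1$, which is \eqref{norm}.

Let $G'$ be $G$ with one edge $uv$ deleted, and condition on all the sets except $R_u$ and $R_v$. No edge of $G'$ involves both $u$ and $v$. So the product of the signs over $G'$ has the form $g(R_u)h(R_v)$ with $g,h\in\{\pm1\}^{I_n}$, and
\[
\Big|\frac1{N^2}\sum_{R,S}g(R)\big(\eps(R,S)-y_n\big)h(S)\Big|=\frac1N|\langle g,Dh\rangle|\le\|D\| .
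\]
Averaging over the other sets gives $|t(G)-y_nt(G')|\le\|D\|$. Since $|y_n|\le1$, the lemma follows from \eqref{norm} by induction on $\kappa$. \qed

\subsubsection{Proof of Lemma \ref{mean}}
By symmetry we may fix $S=\{1,\dots,q\}$. Then $(-1)^qy_n=\e(-1)^{|R\cap S|}$ with $R$ uniform in $I_n$.

Suppose that $a<\infty$. Expanding $(-1)^{|R\cap S|}=\prod_{s\in S}(1-2\cdot 1_{\{s\in R\}})$ gives
\[
(-1)^qy_n=\sum_{j=0}^q(-2)^j\binom qj\prod_{l=0}^{j-1}\frac{q-l}{n-l}
=\sum_{j=0}^q\frac{(-2)^j}{j!}\prod_{l=0}^{j-1}\frac{(q-l)^2}{n-l}.
\]
The $j$-th term, read as $0$ for $j>q$, is at most $(2q^2/n)^j/j!$ in absolute value. It tends to $(-2a)^j/j!$, by this bound if $a=0$, and because $q\to\infty$ if $a>0$. By dominated convergence the sum tends to $e^{-2a}$.

Suppose that $a=\infty$. As $2q\le n$, we can form the disjoint pairs $\{s,q+s\}$, $1\le s\le q$. Say that $R$ \emph{splits} a pair if it contains exactly one of its points. Exchanging the two points of the first split pair is an involution on the sets that split some pair, and it reverses $(-1)^{|R\cap S|}$. Hence
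\[
|y_n|\le\mathbb P(R\text{ splits no pair}).
\]
Reveal $R$ one pair at a time. After $j$ pairs, where $0\le j\le q/4$, the unrevealed points include at least $q-2j\ge q/2$ points of $R$ and at least $n-q-2j\ge n/4$ points outside $R$. So the next pair is split with conditional probability at least $2(q/2)(n/4)/n^2=q/(4n)$. There are at least $q/4$ such values of $j$, and therefore
\[
|y_n|\le\Big(1-\frac q{4n}\Big)^{q/4}\le e^{-q^2/(16n)}.
\]
The right side tends to $0$. \qed

\section{Variance and almost sure convergence}\label{almost}
It remains to show that the moments concentrate.

\begin{lem}\label{variance}
For all $k\ge1$ and $1\le q\le n/2$, we have $\var[\tr H^k]\le c_k/N$.
\end{lem}

\begin{proof}
By \eqref{expand},
\[
\var[\tr H^k]=N^{-k}\sum_{\bR,\bS\in I_n^k}\cov(J_\bR,J_\bS)\,\tr\Psi_\bR\,\tr\Psi_\bS .
\]
Each summand is $O_k(1)$, so it suffices to show that $O_k(N^{k-1})$ of them are nonzero. In a nonzero summand, every entry of the $2k$-tuple $(\bR,\bS)$ occurs at least twice. There are $O_k(N^{k-1})$ tuples with at most $k-1$ distinct entries. In the remaining case there are $k$ distinct entries, each occurring exactly twice. Since the covariance is nonzero, $\bR$ and $\bS$ share an entry, which then occurs exactly once in $\bR$. By \eqref{zero}, it is the symmetric difference of the other entries of $\bR$. So, given the pattern, one of the $k$ sets is determined by the other $k-1$. This again leaves $O_k(N^{k-1})$ tuples.
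\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $2\le q_n\le n/2$ we have $N\ge\binom n2$, so the variances in Lemma \ref{variance} are summable in $n$. By Chebyshev's inequality, the Borel--Cantelli lemma and \eqref{limit}, almost surely
\[
\int x^k\,d\rho_n\to\int x^k\,d\nu_y\qquad\text{for all }k\ge1 .
\]
The law $\nu_y$ is Gaussian or compactly supported, so it is determined by its moments. Convergence of all moments to those of such a law implies weak convergence \cite[\S30]{Bil}.
\end{proof}

\section{Proof of Theorem \ref{main2}}
Along those $n$ with $q_n\ge3$, the proof just given applies unchanged, with $y=-e^{-2a}$. If $q_n=1$ for infinitely many $n$, then $a=0$ and $y=-1$. For these $n$, \eqref{anticom} and \eqref{zero} give $H^2=s_nI$ and $\tr H=0$, where $s_n=n^{-1}\sum_jJ_j^2$. Hence $\rho_n=\frac12(\delta_{\sqrt{s_n}}+\delta_{-\sqrt{s_n}})$, as observed in \cite{FTW}. The variables $J_j^2-1$ are independent and centered, with bounded fourth moments, so $\e(s_n-1)^4=O(n^{-2})$. By the Borel--Cantelli lemma, $s_n\to1$ almost surely, and thus $\rho_n\to\nu_{-1}$ along these $n$ too. \qed

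\begin{thebibliography}{99}
\bibitem{B1} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.
\bibitem{B2} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, \emph{Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits}, arXiv:2610.02008.
\bibitem{BKM} A. Basu, P. K. Kothari and S. Midha, \emph{Sharp bounds on ground state energy of the SYK model}, arXiv:2607.27185.
\bibitem{Bil} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.
\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. 185 (1997), 129--154.
\bibitem{CSY} G. C\'ebron, P. Oliveira Santos and P. Youssef, \emph{Graphon-theoretic approach to central limit theorems for $\epsilon$-independence}, arXiv:2411.13062.
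\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, \emph{Quasi-random graphs}, Combinatorica 9 (1989), 345--362.
\bibitem{black} J. S. Cotler et al., \emph{Black holes and random matrices}, J. High Energy Phys. 05 (2017), 118.
\bibitem{ES} L. Erd\H{o}s and D. Schr\"oder, \emph{Phase transition in the density of states of quantum spin glasses}, Math. Phys. Anal. Geom. 17 (2014), 441--464.
\bibitem{FTW} R. Feng, G. Tian and D. Wei, \emph{Spectrum of SYK model}, Peking Math. J. 2 (2019), 41--70; arXiv:1801.10073.
\bibitem{GV} A. M. Garc\'ia-Garc\'ia and J. J. M. Verbaarschot, \emph{Analytical spectral density of the Sachdev-Ye-Kitaev model at finite $N$}, Phys. Rev. D 96 (2017), 066012.
\bibitem{God} C. D. Godsil, \emph{Algebraic Combinatorics}, Chapman \& Hall, 1993.
\bibitem{Gow} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. 17 (2008), 363--387.
\bibitem{He} Y. He, \emph{Free energy and spectral edge of the SYK model}, arXiv:2607.18998.
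\bibitem{ISV} M. E. H. Ismail, D. Stanton and G. Viennot, \emph{The combinatorics of $q$-Hermite polynomials and the Askey--Wilson integral}, European J. Combin. 8 (1987), 379--392.
\bibitem{K} A. Kitaev, \emph{A simple model of quantum holography}, talks at KITP, 2015.
\bibitem{LS} W. Liu and H. Shen, \emph{Limit joint distributions of SYK models with partial interactions, mixed $q$-Gaussian models and asymptotic $\varepsilon$-freeness}, arXiv:2602.00789.
\bibitem{PS} M. Pluma and R. Speicher, \emph{A dynamical version of the SYK model and the $q$-Brownian motion}, arXiv:1905.12999.
\bibitem{SY} S. Sachdev and J. Ye, \emph{Gapless spin-fluid ground state in a random quantum Heisenberg magnet}, Phys. Rev. Lett. 70 (1993), 3339--3342.
\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991), 207--227.
\bibitem{Sp} R. Speicher, \emph{A non-commutative central limit theorem}, Math. Z. 209 (1992), 55--66.
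\bibitem{Sz} B. Szegedy, \emph{Limits of kernel operators and the spectral regularity lemma}, arXiv:1003.5588.
\end{thebibliography}
\end{document}
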